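\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sol}{\mathcal{S}(G\times\Z_n^2,\mathbf{c},\mathbf{d})}
\newcommand{\Dif}{\mathcal{T}(A,\delta,\mathbf{p},\mathbf{q})}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the characterization of indecomposable 2-permutational solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jedli\v cka and Pilitowska described the indecomposable non-degenerate solutions of the Yang-Baxter equation of multipermutation level at most~$2$, involutive or not, as quotients of solutions defined on groups $G\times\Z_n^2$. Each quotient is given by two subgroups and a homomorphism. We prove their theorem, for solutions of any cardinality, directly from the braid relation. After a shift of indices, this relation says just that certain permutations commute. The solution is therefore an abelian group, its congruences are partitions into cosets, and the triples are the usual parameters of subgroups of a direct product. Isotopes, displacement groups and Rosenbaum's theorem are not needed. As a by-product we obtain a formula for the number of these solutions of any given finite size.
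\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation originates in statistical mechanics and is one of the sources of the theory of quantum groups. Its unknown is a linear operator on the tensor square of a vector space. Drinfeld \cite{Dr} suggested studying the operators induced by mappings $r\colon X^2\to X^2$, where $X$ is a basis of the space. For these the equation becomes the \emph{braid relation}
\[
(\id\times r)(r\times\id)(\id\times r)=(r\times\id)(\id\times r)(r\times\id).
\]
Write $r(x,y)=(\sigma_x(y),\tau_y(x))$. A comparison of the three coordinates shows that the braid relation holds if and only if, for all $x,y,z\in X$,
\begin{align}
\sigma_x\sigma_y&=\sigma_{\sigma_x(y)}\sigma_{\tau_y(x)},\label{b1}\\
\tau_{\sigma_{\tau_y(x)}(z)}\sigma_x(y)&=\sigma_{\tau_{\sigma_y(z)}(x)}\tau_z(y),\label{b2}\\
\tau_x\tau_y&=\tau_{\tau_x(y)}\tau_{\sigma_y(x)}.\label{b3}
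\end{align}
By a \emph{solution} we mean a triple $(X,\sigma,\tau)$ satisfying \eqref{b1}--\eqref{b3}, where $X$ is a non-empty set and all $\sigma_x$ and $\tau_x$ are permutations of~$X$. Thus non-degeneracy is always assumed, whereas finiteness and involutivity ($r^2=\id$) are not. A solution is \emph{indecomposable} if $X$ is a single orbit of the group $\mathcal{G}(X)$ generated by all $\sigma_x$ and~$\tau_x$.

Let $x\approx y$ mean that $\sigma_x=\sigma_y$ and $\tau_x=\tau_y$. The classes of $\approx$ form a new solution, the \emph{retraction}; see \cite{ESS} for the involutive case and \cite{JPZ19} for the general one. A solution has \emph{multipermutation level at most $2$} if two retractions reduce it to a point. Written out, this is the following condition.

\begin{de}
A solution $(X,\sigma,\tau)$ is \emph{$2$-permutational} if, for all $x,y,z\in X$,
\begin{equation}\label{2per}
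\sigma_x(z)\approx\sigma_y(z)\qquad\text{and}\qquad\tau_x(z)\approx\tau_y(z).
\end{equation}
\end{de}

Indecomposable $2$-permutational solutions were first studied in the involutive case. Etingof, Schedler and Soloviev \cite[Section 3.3]{ESS} viewed the finite ones as bundles over a cyclic retraction and related them to sublattices of a free abelian group. Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite{JPZ21} constructed the finite ones with an abelian permutation group, and Jedli\v cka and Pilitowska \cite{JP23} characterized all of them. From that characterization Dietzel, Properzi and Trappeniers \cite[Theorem 2.2]{DPT} derived a normal form on a product of a cyclic group and an abelian group.

The general case was settled by Jedli\v cka and Pilitowska in \cite{JP25}. They constructed solutions $\Sol$ and showed that every indecomposable $2$-permutational solution is a homomorphic image of one of them. Their main result, \cite[Theorem 7.2]{JP25}, describes the congruences of $\Sol$ by triples $(H,S,\Theta)$. The proof has several layers. A solution is replaced by a $2$-reductive isotope, using \cite{HJP}, and four permutation groups acting on it are analysed. A point stabilizer is then pulled back to a semidirect product and described by Rosenbaum's theorem \cite{Ros}. Finally, a commutator argument shows that the mapping provided by this theorem is a homomorphism.

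We give a proof which needs none of these tools. The retraction of an indecomposable $2$-permutational solution is a cycle, so the permutations $\sigma_x$ and $\tau_x$ can be indexed by a cyclic group. Our main observation is that, if this index is measured \emph{relative to the argument}, then \eqref{b1}--\eqref{b3} turn into commutativity relations. A transitive abelian permutation group is regular. Hence $X$ itself is an abelian group, and
\[
\sigma_x(y)=y+p_{\delta(x-y)},\qquad \tau_x(y)=y+q_{\delta(x-y)},
\]
for a homomorphism $\delta$ onto a cyclic group and some constants $p_k,q_k$. From this form one sees in a few lines that every congruence is invariant under translations. For the solution $\Sol$ the group in question is just the direct product $G\times\Z_n^2$, and the triples $(H,S,\Theta)$ list its subgroups.

Several ingredients have predecessors. The fibration over a cycle and the use of sublattices go back to \cite{ESS}, and the normal form of \cite{DPT} is the closest relative of the formulas above. Square-free involutive solutions with a regular abelian group of automorphisms were studied by Rump \cite{Rump}. The relations \eqref{rel} below, generation by one element and regularity of the automorphism group all occur in \cite[Section 4]{JP25}, where they are deduced from the theory of isotopes. Here they are proved afresh. Apart from elementary group theory, the proof of the characterization quotes nothing.

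Section~\ref{sec:prel} fixes the terminology. In Section~\ref{sec:ind} we translate the braid relation into commutativity (Lemma~\ref{lem:comm}), and in Section~\ref{sec:constr} we deduce the form of all indecomposable $2$-permutational solutions (Theorem~\ref{thm:struct}). Section~\ref{sec:univ} shows that they are images of the solutions $\Sol$. Section~\ref{sec:congr} contains the main theorem of \cite{JP25} (Theorem~\ref{thm:main}) and the resulting classification up to isomorphism (Corollary~\ref{cor:class}). We close with a counting formula.

\section{Preliminaries}\label{sec:prel}

We put $\Z_\infty=\Z$ and agree that every $m\in\N\cup\{\infty\}$ divides~$\infty$. The letter $\varepsilon$ ranges over $\{1,-1\}$.

A \emph{homomorphism} from $(X,\sigma,\tau)$ to $(X',\sigma',\tau')$ is a mapping $\Phi\colon X\to X'$ with $\Phi\sigma_x=\sigma'_{\Phi(x)}\Phi$ and $\Phi\tau_x=\tau'_{\Phi(x)}\Phi$, for all $x\in X$. It preserves all four binary operations $\sigma_x^{\varepsilon}(y)$ and $\tau_x^{\varepsilon}(y)$. A \emph{subsolution} is a non-empty subset closed under these four operations. A \emph{congruence} is an equivalence $\asymp$ compatible with them, that is,
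\[
x\asymp x'\ \text{ and }\ y\asymp y'\quad\Longrightarrow\quad
\sigma_x^{\varepsilon}(y)\asymp\sigma_{x'}^{\varepsilon}(y')\ \text{ and }\
\tau_x^{\varepsilon}(y)\asymp\tau_{x'}^{\varepsilon}(y').
\]
As for any algebras, the homomorphic images of a solution are, up to isomorphism, its quotients by congruences. Quotients clearly inherit indecomposability and Condition~\eqref{2per}.

We need only the easy part of the construction of the retraction. By \eqref{b1} and \eqref{b3},
\begin{align*}
\sigma_{\sigma_x(y)}&=\sigma_x\sigma_y\sigma_{\tau_y(x)}^{-1}, &
\tau_{\sigma_x(y)}&=\tau_{\tau_y(x)}^{-1}\tau_y\tau_x,\\
\sigma_{\tau_x(y)}&=\sigma_{\sigma_y(x)}^{-1}\sigma_y\sigma_x, &
\tau_{\tau_x(y)}&=\tau_x\tau_y\tau_{\sigma_y(x)}^{-1}.
\end{align*}
The right-hand sides involve $y$ only through $\sigma_y$ and $\tau_y$. Therefore, in every solution,
\begin{equation}\label{ret}
y\approx y'\quad\Longrightarrow\quad\sigma_x(y)\approx\sigma_x(y')\ \text{ and }\ \tau_x(y)\approx\tau_x(y').
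\end{equation}

The next fact is a form of Goursat's lemma.

\begin{lemma}\label{lem:goursat}
Let $G$ and $K$ be abelian groups. The formula
\[
N=\{(a,s)\in G\times S : a+H=\Theta(s)\}
\]
gives a bijection between the subgroups $N\leq G\times K$ and the triples consisting of subgroups $H\leq G$, $S\leq K$ and a homomorphism $\Theta\colon S\to G/H$. The index of $N$ is $[G:H]\cdot[K:S]$.
\end{lemma}

\begin{proof}
Given $N$, let $H=\{a:(a,0)\in N\}$ and let $S$ be the projection of $N$ to~$K$. For $s\in S$, the set $\Theta(s)=\{a:(a,s)\in N\}$ is a coset of $H$, and $\Theta$ is additive since $N$ is closed under addition. Conversely, given a triple, the set $N$ is the kernel of the epimorphism $G\times S\to G/H$, $(a,s)\mapsto(a+H)-\Theta(s)$. So it is a subgroup of the stated index, and the above recipe returns the given triple.
\end{proof}

\section{Indecomposable solutions}\label{sec:ind}

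The following definition does not presuppose the braid relation, so that Lemma~\ref{lem:comm} can be used both to analyse solutions and to construct them.

\begin{de}
Let $X$ be a non-empty set with permutations $\sigma_x,\tau_x$, for $x\in X$, and let $n\in\N\cup\{\infty\}$. A \emph{degree} is a mapping $\delta\colon X\to\Z_n$ such that $\sigma_x$ and $\tau_x$ depend only on $\delta(x)$ and, for all $x,y\in X$,
\begin{equation}\label{deg}
\delta(\sigma_x(y))=\delta(y)+1,\qquad\delta(\tau_x(y))=\delta(y)-1.
\end{equation}
\end{de}

By \eqref{deg}, a degree is onto. For $i\in\Z_n$ we write $\sigma_i$ and $\tau_i$ for the permutations belonging to the elements of degree~$i$.

\begin{lemma}\label{lem:degree}
Every indecomposable $2$-permutational solution has a degree.
\end{lemma}

\begin{proof}
Let $\bar X$ be the set of classes of $\approx$, and let $\bar y$ be the class of~$y$. By \eqref{2per} and \eqref{ret}, there are mappings $\alpha,\beta\colon\bar X\to\bar X$ with
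\[
\overline{\sigma_x(y)}=\alpha(\bar y)\qquad\text{and}\qquad\overline{\tau_x(y)}=\beta(\bar y).
\]
Taking the classes of both sides of \eqref{b2} gives $\beta\alpha=\alpha\beta$. If we index the permutations by classes $u,v\in\bar X$, then \eqref{b1} and \eqref{b3} read
\[
\sigma_u\sigma_v=\sigma_{\alpha(v)}\sigma_{\beta(u)},\qquad
\tau_u\tau_v=\tau_{\beta(v)}\tau_{\alpha(u)}.
\]
Put $v=\beta(u)$ in the first identity and $v=\alpha(u)$ in the second one. After cancelling, we get $\sigma_u=\sigma_{\alpha\beta(u)}$ and $\tau_u=\tau_{\beta\alpha(u)}$. A class is determined by its two permutations, so $\alpha\beta=\beta\alpha=\id$.

Thus $\mathcal{G}(X)$ acts on $\bar X$ by powers of $\alpha$. This action is transitive, so we can identify $\bar X$ with some $\Z_n$ in such a way that $\alpha(i)=i+1$. Then $\delta(x)=\bar x$ is a degree.
\end{proof}

Given a degree $\delta\colon X\to\Z_n$, we define, for each $k\in\Z_n$,
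\[
P_k(y)=\sigma_{\delta(y)+k}(y),\qquad Q_k(y)=\tau_{\delta(y)+k}(y).
\]
These mappings are assembled from pieces of different permutations $\sigma_i$ or $\tau_i$. This is why they can commute even when $\mathcal{G}(X)$ is not abelian.

\begin{lemma}\label{lem:comm}
Suppose that $(X,\sigma,\tau)$ has a degree.
\begin{enumerate}
\item[(i)] All $P_k$ and $Q_k$ are permutations, and the group $A$ they generate has the same orbits as~$\mathcal{G}(X)$.
\item[(ii)] The triple $(X,\sigma,\tau)$ is a solution if and only if $A$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the set $\delta^{-1}(t)$ the mapping $P_k$ agrees with $\sigma_{t+k}$, which sends this set bijectively onto $\delta^{-1}(t+1)$. Hence $P_k$ is a permutation, and similarly so is~$Q_k$. For each $y$, the elements $P_k(y),Q_k(y)$, with $k\in\Z_n$, are exactly the elements $\sigma_x(y),\tau_x(y)$, with $x\in X$. So the two groups have the same orbits.

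(ii) By \eqref{deg}, the identities \eqref{b1}, \eqref{b2} and \eqref{b3} say, respectively, that for all $i,j\in\Z_n$
\begin{equation}\label{rel}
\sigma_{i+1}\sigma_j=\sigma_{j+1}\sigma_i,\qquad
\tau_{j+1}\sigma_i=\sigma_{i-1}\tau_j,\qquad
\tau_{i-1}\tau_j=\tau_{j-1}\tau_i.
\end{equation}
Apply these to an element $w$ and substitute $i=\delta(w)+k$ and $j=\delta(w)+l$. They become
\[
P_kP_l(w)=P_lP_k(w),\qquad Q_lP_k(w)=P_kQ_l(w),\qquad Q_kQ_l(w)=Q_lQ_k(w).\qedhere
\]
\end{proof}

\section{A construction of all indecomposable 2-permutational solutions}\label{sec:constr}

Let $A$ be an abelian group, $n\in\N\cup\{\infty\}$, and let $\delta\colon A\to\Z_n$ be a homomorphism. Let $\mathbf{p}=(p_k)_{k\in\Z_n}$ and $\mathbf{q}=(q_k)_{k\in\Z_n}$ be sequences whose members together generate $A$ and satisfy $\delta(p_k)=1$ and $\delta(q_k)=-1$. We denote by $\Dif$ the set $A$ with the mappings
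\begin{equation}\label{dif}
\sigma_x(y)=y+p_{\delta(x-y)},\qquad\tau_x(y)=y+q_{\delta(x-y)}.
\end{equation}
They are permutations, with the inverses
\begin{equation}\label{inv}
\sigma_x^{-1}(y)=y-p_{\delta(x-y)+1},\qquad\tau_x^{-1}(y)=y-q_{\delta(x-y)-1}.
\end{equation}

\begin{theorem}\label{thm:struct}
Each $\Dif$ is an indecomposable $2$-permutational solution. Conversely, every indecomposable $2$-permutational solution is isomorphic to one of this form.
\end{theorem}

\begin{proof}
In $\Dif$ the mapping $\delta$ is a degree, and $P_k$ and $Q_k$ are the translations by $p_k$ and~$q_k$. They generate the group of all translations, which is abelian and transitive. By Lemma~\ref{lem:comm}, we have an indecomposable solution. Condition \eqref{2per} follows from~\eqref{deg}.

Conversely, let $(X,\sigma,\tau)$ be an indecomposable $2$-permutational solution. By Lemma~\ref{lem:degree} it has a degree $\delta$, and by Lemma~\ref{lem:comm} the group $A=\langle P_k,Q_k:k\in\Z_n\rangle$ is abelian and transitive, hence regular. Choose $e\in X$ of degree $0$, identify $A$ with $X$ by $a\mapsto a(e)$, and write $A$ additively. Then $P_k$ and $Q_k$ are the translations by some elements $p_k$ and $q_k$, which generate $A$. We have
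\[
\delta(0)=0,\qquad\delta(y+p_k)=\delta(y)+1,\qquad\delta(y+q_k)=\delta(y)-1.
\]
So $\delta(p_k)=1$ and $\delta(q_k)=-1$, and induction on the length of a word in the generators shows that $\delta$ is a homomorphism. Finally, $\sigma_x(y)=P_{\delta(x)-\delta(y)}(y)$ and $\tau_x(y)=Q_{\delta(x)-\delta(y)}(y)$, which is~\eqref{dif}.
\end{proof}

\begin{lemma}\label{lem:two}
In the solution $\Dif$,
\begin{enumerate}
\item[(i)] every translation of $A$ is an automorphism;
\item[(ii)] the only subsolution is $A$;
\item[(iii)] two homomorphisms from $A$ to a solution are equal as soon as they agree at one point.
\end{enumerate}
In particular, the automorphisms are exactly the translations, and they form a regular abelian group.
\end{lemma}

\begin{proof}
Claim (i) is visible in \eqref{dif}. If $M$ is a subsolution, then $\delta(M)$ is closed under adding $\pm1$, so $\delta(M)=\Z_n$. Hence every generator of $\mathcal{G}(A)$ is $\sigma_u$ or $\tau_u$ for some $u\in M$. Therefore $M$ is invariant under the transitive group $\mathcal{G}(A)$, which proves (ii). For (iii), apply (ii) to the set on which the two homomorphisms agree. By (i) and (iii), an automorphism $\Phi$ is the translation by~$\Phi(0)$.
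\end{proof}

The solutions of \cite[Theorem 5.1]{JP25} are a special case of our construction.

\begin{example}\label{ex:S}
Let $n\in\N\cup\{\infty\}$ and let $G$ be an abelian group generated by elements $c_k,d_k$, for $k\in\Z_n$, where $c_0=d_0=0$. On the group $G\times\Z_n^2$ put
\begin{equation}\label{S}
\delta(a,i,i')=i-i',\qquad p_k=(c_{k-1},1,0),\qquad q_k=(d_{k+1},0,1).
\end{equation}
The elements $p_k,q_k$ generate this group, since
\begin{equation}\label{gen}
p_1=(0,1,0),\quad q_{-1}=(0,0,1),\quad p_{k+1}-p_1=(c_k,0,0),\quad q_{k-1}-q_{-1}=(d_k,0,0).
\end{equation}
The formulas \eqref{dif} now read
\begin{align*}
\sigma_{(a,i,i')}(b,j,j')&=(b+c_{i-i'+j'-j-1},\,j+1,\,j'),\\
\tau_{(a,i,i')}(b,j,j')&=(b+d_{i-i'+j'-j+1},\,j,\,j'+1).
\end{align*}
This is the solution $\Sol$ of \cite{JP25}.
\end{example}

\section{The universal and the canonical solution}\label{sec:univ}

Take $n=\infty$ in Example~\ref{ex:S}, and let $G$ be the free abelian group on the elements $c_k,d_k$ with $k\neq0$. The result is the \emph{universal solution} of \cite[Section 6]{JP25}, where the same group is presented by the basis $c_k-c_{k-1}$, $d_k-d_{k-1}$, for $k\in\Z$. We denote its underlying group $G\times\Z^2$ by~$F$. By \eqref{gen}, the elements $p_k,q_k$, for $k\in\Z$, form a free basis of~$F$.

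\begin{proposition}\label{prop:image}
Every indecomposable $2$-permutational solution is a homomorphic image of the universal solution. A finite one is also a homomorphic image of a finite solution $\Sol$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:struct}, we may assume that the solution is $\mathcal{T}(A',\delta',\mathbf{p}',\mathbf{q}')$, with $\delta'\colon A'\to\Z_m$. It suffices to find a solution $\Sol$ of the required kind, with $m\mid n$, and a group homomorphism $\varphi\colon G\times\Z_n^2\to A'$ such that $\varphi(p_k)=p'_k$ and $\varphi(q_k)=q'_k$, the indices on the right being taken modulo~$m$. Indeed, such $\varphi$ is onto, and $\delta'\varphi$ is the reduction of $\delta$ modulo $m$, as this holds on the generators. Hence $\varphi$ preserves the operations~\eqref{dif}.

For the universal solution, $\varphi$ exists because the elements $p_k,q_k$ form a free basis of~$F$.

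If $A'$ is finite, let $n$ be the least common multiple of the orders of $p'_1$ and $q'_{-1}$. Since $\delta'(p'_1)=1$, we have $m\mid n$. Let $G$ be the subgroup of $A'$ generated by the elements $c_k=p'_{k+1}-p'_1$ and $d_k=q'_{k-1}-q'_{-1}$, for $k\in\Z_n$. By \eqref{S}, the homomorphism $\varphi(a,i,i')=a+ip'_1+i'q'_{-1}$ has the required values.
\end{proof}

The finite cover used in the proof is what \cite{JP25} calls the \emph{canonical solution}; there it is defined by means of the displacement group.

\section{Congruences}\label{sec:congr}

We call a subgroup $N$ of the group $A$ \emph{admissible} for $\Dif$ if
\[
p_{k+t}-p_k\in N\quad\text{and}\quad q_{k+t}-q_k\in N,\qquad\text{for all }t\in\delta(N)\text{ and }k\in\Z_n.
\]

\begin{proposition}\label{prop:congr}
The congruences of $\Dif$ are exactly the relations $x-y\in N$, where $N$ is an admissible subgroup of~$A$.
\end{proposition}

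\begin{proof}
Let $\asymp$ be a congruence and let $x\asymp y$. The set $M=\{u\in A:x+u\asymp y+u\}$ contains~$0$. For $u,v\in M$, Lemma~\ref{lem:two}(i) gives
\[
x+\sigma_u^{\varepsilon}(v)=\sigma_{x+u}^{\varepsilon}(x+v)\asymp\sigma_{y+u}^{\varepsilon}(y+v)=y+\sigma_u^{\varepsilon}(v),
\]
and the same holds for~$\tau$. So $M$ is a subsolution, and $M=A$ by Lemma~\ref{lem:two}(ii). Thus $\asymp$ is invariant under translations. Consequently, the class $N$ of $0$ is a subgroup, and $x\asymp y$ if and only if $x-y\in N$. If $u\in N$ and $z$ is an element of degree $k$, then
\[
p_{k+\delta(u)}=\sigma_{z+u}(0)\asymp\sigma_z(0)=p_k\qquad\text{and}\qquad
q_{k+\delta(u)}=\tau_{z+u}(0)\asymp\tau_z(0)=q_k.
\]
Hence $N$ is admissible.

Conversely, let $N$ be admissible. Adding elements of $N$ to $x$ and $y$ changes $\delta(x-y)$ by an element of $\delta(N)$. So none of the four expressions in \eqref{dif} and \eqref{inv} changes modulo~$N$.
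\end{proof}

We can now prove the main theorem of \cite{JP25}. We include the case $n=\infty$, which covers the universal solution.

\begin{theorem}[{\cite[Theorem 7.2]{JP25}}]\label{thm:main}
Let $n\in\N\cup\{\infty\}$. A relation $\asymp$ is a congruence of the solution $\Sol$ if and only if there are
\begin{enumerate}
\item a subgroup $H\leq G$,
\item a subgroup $S\leq\Z_n^2$,
\item a homomorphism $\Theta\colon S\to G/H$,
\end{enumerate}
such that
\begin{equation}\label{cond}
c_{i-i'+k}-c_k\in H\quad\text{and}\quad d_{i-i'+k}-d_k\in H,\qquad\text{for all }(i,i')\in S\text{ and }k\in\Z_n,
\end{equation}
and
\begin{equation}\label{equiv}
(a,i,i')\asymp(b,j,j')\iff(i-j,i'-j')\in S\ \text{ and }\ (a-b)+H=\Theta(i-j,i'-j').
\end{equation}
The triple $(H,S,\Theta)$ is uniquely determined by the congruence.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:goursat}, the triples $(H,S,\Theta)$ correspond bijectively to the subgroups $N\leq G\times\Z_n^2$, and \eqref{equiv} is the relation $x-y\in N$. By Proposition~\ref{prop:congr}, it remains to check that \eqref{cond} expresses the admissibility of~$N$. From \eqref{S} we get $\delta(N)=\{i-i':(i,i')\in S\}$ and
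\[
p_{k+1+t}-p_{k+1}=(c_{k+t}-c_k,0,0),\qquad q_{k-1+t}-q_{k-1}=(d_{k+t}-d_k,0,0).
\]
Since $(a,0,0)\in N$ if and only if $a\in H$, the claim follows.
\end{proof}

Together with Proposition~\ref{prop:image}, this yields the full characterization, including the size formula and the isomorphism criterion of \cite[Section 7]{JP25}.

\begin{corollary}\label{cor:class}
Up to isomorphism, the indecomposable $2$-permutational solutions are exactly the quotients of the solutions $\Sol$ by the relations \eqref{equiv}, where $(H,S,\Theta)$ satisfies \eqref{cond}. Such a quotient has $[G:H]\cdot[\Z_n^2:S]$ elements. For a fixed $\Sol$, different triples give non-isomorphic quotients. The triples of the universal solution give every isomorphism class exactly once.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{thm:struct}, Proposition~\ref{prop:image}, Theorem~\ref{thm:main} and Lemma~\ref{lem:goursat}, only the statement on non-isomorphic quotients needs an argument. Let $N_1,N_2$ be admissible subgroups of $A=G\times\Z_n^2$ and let $\Phi\colon A/N_1\to A/N_2$ be an isomorphism of solutions, with $\Phi(N_1)=a+N_2$. The mappings $x\mapsto\Phi(x+N_1)$ and $x\mapsto x+a+N_2$ are homomorphisms of solutions which agree at~$0$. By Lemma~\ref{lem:two}(iii) they are equal. The preimage of $a+N_2$ is $N_1$ under the first mapping and $N_2$ under the second one, so $N_1=N_2$.
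\end{proof}

The description by subgroups also makes it easy to count the solutions. We use the Hermite normal form (see e.g.\ \cite[Section 2.4]{Coh}): every subgroup of finite index in $\Z^{\ell}$ is spanned by the rows of a unique upper triangular integer matrix with positive diagonal entries $t_0,\dots,t_{\ell-1}$, in which the entries above $t_j$ lie in $\{0,\dots,t_j-1\}$. The index of the subgroup is $t_0\cdots t_{\ell-1}$.

\begin{proposition}\label{prop:count}
The number of isomorphism classes of indecomposable $2$-permutational solutions of size $s\in\N$ is
\[
\sum_{m\mid s}\ \ \sum_{t_1t_2\cdots t_{2m-1}=s/m}t_1\,t_2^{2}\cdots t_{2m-1}^{2m-1},
\]
where the inner sum runs over tuples of positive integers.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:class}, we have to count the admissible subgroups of index $s$ in~$F$. Any subgroup $N$ of index $s$ satisfies $\delta(N)=m\Z$ for a unique positive divisor $m$ of~$s$. It is admissible if and only if it contains
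\[
R_m=\langle p_{k+m}-p_k,\ q_{k+m}-q_k:k\in\Z\rangle.
\]
The group $F/R_m$ is free of rank $2m$, with the basis formed by the classes of $p_0$, of $p_k-p_0$ for $0<k<m$, and of $q_k+p_0$ for $0\leq k<m$. The homomorphism $\delta$ vanishes on $R_m$ and induces the first coordinate in this basis. So we count the Hermite normal forms of order $2m$ with $t_0=m$ and $t_1\cdots t_{2m-1}=s/m$. There are $j$ entries above $t_j$, hence each diagonal occurs in $\prod_j t_j^{\,j}$ matrices.
\end{proof}

\begin{example}
For $s=4$, the divisors $m=1,2,4$ contribute $4$, $2+4+8$ and $1$, respectively. The total is $19$, in agreement with the list in the final example of \cite{JP25}. For $s=1,\dots,8$ the formula gives $1$, $3$, $4$, $19$, $6$, $108$, $8$, $403$. These numbers include the solutions of multipermutation level less than~$2$.
\end{example}

\end{document}
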